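\documentclass{article}

\usepackage{amsmath,amsthm,amssymb,enumerate,geometry}
\usepackage[hidelinks]{hyperref}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}

\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Fil}{Fil}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\ad}{ad}
\newcommand{\Qp}{\mathbb{Q}_p}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\frg}{\mathfrak{g}}
\newcommand{\dR}{\mathrm{dR}}
\newcommand{\pst}{\mathrm{pst}}
\newcommand{\WD}{\mathrm{WD}}
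\newcommand{\LL}{\mathrm{LL}}
\newcommand{\JL}{\mathrm{JL}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\proet}{\text{pro\'et}}
\newcommand{\Pigeo}{\Pi^{\mathrm{an}}_{\mathrm{geo}}}
\newcommand{\smat}[4]{\left(\begin{smallmatrix}#1&#2\\#3&#4\end{smallmatrix}\right)}

\begin{document}
\title{A short proof of the locally analytic $\text{Ext}^1$-theorem for $\text{GL}_2(L)$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\subsubsection*{Abstract}
Let $L/\Qp$ be a finite extension. Using wall-crossing functors, Su proved that the de Rham complex of the Drinfeld tower for $\GL_2(L)$ realizes the universal extension predicted by Breuil's $\Ext^1$-conjecture in the supercuspidal case. We give a short proof of this theorem, for all $L$ and all regular algebraic weights. It rests on two facts about a single nilpotent element of the Lie algebra: it acts injectively on the relevant space of $1$-forms, and its image is the space of exact forms. We also give a direct proof of Su's theorem that the resulting representation of $\GL_2(L)$ determines the Hodge filtration.

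\tableofcontents

\section{Introduction}
Let $L$ be a finite extension of $\Qp$, put $G=\GL_2(L)$, and let $E/\Qp$ be a large finite field of coefficients. The classical local Langlands correspondence attaches a smooth representation of $G$ to a $2$-dimensional de Rham representation of $\Gal(\bar L/L)$, and in doing so forgets the Hodge filtration. Breuil \cite{Bre19} conjectured that the filtration reappears as the class of an extension of locally analytic representations. In the supercuspidal case the candidate extensions come from the Drinfeld tower \cite{DLB17,CDN20}.

Let $V$ be a $2$-dimensional de Rham representation of $\Gal(\bar L/L)$ over $E$ with parallel Hodge--Tate weights $0,1$, and let $\sigma:L\hookrightarrow E$ be an embedding. We use the following objects.
\begin{itemize}
\item $M$ is the Deligne--Fontaine module with $D_{\pst}(V)\cong M[-1]$, where $[-1]$ multiplies the Frobenius by $p^{-1}$. Its Weil--Deligne representation $\WD(M)$ is assumed to be absolutely irreducible.
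\item $\LL(M)$ is the supercuspidal representation of $G$ attached to $\WD(M)$, and $\JL(M)$ is its transfer to $D_L^\times$, where $D_L$ is the quaternion division algebra over $L$.
\item $M_{\dR,\sigma}$ is the $\sigma$-component of $M_{\dR}=(\bar L\otimes_{\Qp^{\mathrm{ur}}}M)^{\Gal(\bar L/L)}$. This $2$-dimensional $E$-vector space is identified with $D_{\dR,\sigma}(V)$ up to a scalar, so it contains the Hodge line $\cL_\sigma=\Fil^0D_{\dR,\sigma}(V)$.
\end{itemize}
Let $(\cM_n)_n$ be the Drinfeld tower of dimension $1$, over the completion of $\bar L$. Put
\[
\cO_\sigma[M]=\Hom_{D_L^\times}\bigl(\JL(M),E\otimes_{\sigma,L}\varinjlim_n\cO(\cM_n)\bigr)^{\Gal(\bar L/L)},
\]
and define $\Omega^1_\sigma[M]$ in the same way from $1$-forms. The computation of the de Rham cohomology of the tower by Colmez, Dospinescu and Nizio{\l} \cite{CDN20} gives an exact sequence
\begin{equation}\label{eq:dR}
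0\to\cO_\sigma[M]\xrightarrow{\ \dd\ }\Omega^1_\sigma[M]\to M_{\dR,\sigma}\otimes_E\LL(M)'\to0
\end{equation}
of modules over the algebra $\cD=D_\sigma(G,E)$ of locally $\sigma$-analytic distributions. Here a prime denotes the strong dual. For a line $\ell\subset M_{\dR,\sigma}$, write $W_{M,\ell}\subset\Omega^1_\sigma[M]$ for the preimage of $\ell\otimes\LL(M)'$. The problem is to show that the $W_{M,\ell}$ exhaust the non-split extensions of $\LL(M)'$ by $\cO_\sigma[M]$, and that they are pairwise non-isomorphic.

For $L=\Qp$, Breuil's conjecture was proved by Ding \cite{Din22} using $(\varphi,\Gamma)$-modules. For arbitrary $L$, Su \cite{Su25} proved the following theorem by computing the wall-crossing of line bundles on the tower. Qiu and Su \cite{QS25} use the same technique for completed cohomology, and Li, Su and Wu \cite{LSW26} have since proved general finiteness and duality results for extension groups of this kind. Our purpose is to give a simpler proof of Su's theorem.

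\begin{theorem}[Su]\label{thm:main}
\leavevmode
\begin{enumerate}[(i)]
\item (Corollary \ref{cor:ext}) The space $\Ext^1_{\cD}(\LL(M)',\cO_\sigma[M])$ has dimension $2$ over $E$.
\item (Corollary \ref{cor:ext}) The sequence \eqref{eq:dR} is the universal extension of $\LL(M)'$ by $\cO_\sigma[M]$. In particular, every non-split extension embeds in $\Omega^1_\sigma[M]$, with image some $W_{M,\ell}$.
\item (Theorem \ref{thm:hodge}) There is an $E$-linear isomorphism
\[
\WD(M[-1])\xrightarrow{\sim}\Ext^1_{\cD}(\LL(M)',\cO_\sigma[M]),
\]
depending only on $M$ and $\sigma$, with the following property. For every $V$ as above with $D_{\pst}(V)\cong M[-1]$, its composite with the natural isomorphism $D_{\dR,\sigma}(V)\cong\WD(M[-1])$ carries $\cL_\sigma$ onto the line spanned by the class of $W_{M,\cL_\sigma}$.
\end{enumerate}
\end{theorem}

As in \cite{Su25}, we prove this for every weight $k\ge0$, with the dual BGG complex in place of the de Rham complex. All weights are treated at once.

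Here is the idea. The element $u=\smat0100$ of the Lie algebra acts as $-\dd/\dd z$, where $z$ is the coordinate on the Drinfeld half-plane. So $u$ is injective on $B=\Omega^1_\sigma[M]$, and $uB$ is exactly the submodule $A=\dd\cO_\sigma[M]$. Let $W$ be any extension of $\LL(M)'$ by $A$. Since $u$ kills $\LL(M)'$, we have $uW\subset A=uB$. It follows at once that the pushout $P$ of $W$ along $A\subset B$ decomposes as
\[
P=B\oplus\ker(u|_P).
\]
A formal argument shows that the second summand is a $\cD$-submodule. Projection to $B$ is then the required map $W\to\Omega^1_\sigma[M]$. Explicitly, it is $w\mapsto-(uw)\,\dd z$, with $uw$ viewed in $\cO_\sigma[M]$.

The closest earlier argument is step (2) of the proof of \cite[Theorem 2.5]{Din22}, and the idea of splitting an extension by the kernel of a power of $u$ is due to Ding. He applies it to $W$ itself, and needs $(\varphi,\Gamma)$-modules and Kirillov models to show that the kernel is non-zero. What we add is that after pushing out, the kernel has the right size for a trivial reason. As a result we need neither $(\varphi,\Gamma)$-modules nor the translation functors, adjunctions and Casimir computations of \cite{Su25}.

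Finally, let $H^1_{\proet}[M]=\Hom_{D_L^\times}(\JL(M),\varinjlim_nH^1_{\proet}(\cM_n,E(1)))$, and let $\Pigeo(V)$ be the strong dual of $\Hom_{\Gal(\bar L/L)}(V,H^1_{\proet}[M])$. We also reprove the second theorem of \cite{Su25}.

\begin{theorem}[Su; Corollary \ref{cor:galois}]\label{thm:second}
The representation $\Pigeo(V)$ of $G$ determines $M$ and the Hodge filtration of $V$. Hence it determines $V$ up to isomorphism.
\end{theorem}

The main point is that $\cO_\sigma[M]$ has only scalar endomorphisms. Like Su, we first recover multiplication by $z$ from the Lie algebra, a device of Colmez \cite{Col19} and Dospinescu--Le Bras \cite{DLB17}. We then replace Kohlhaase's theory of Lubin--Tate bundles \cite{Koh11}, which is used in \cite{Su25}, by Galois descent along one finite covering. The descent step is a special case of Taylor's argument for \cite[Theorems A and D]{Tay24}, and we give it in full.

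The results we quote about the tower are the description of its connected components, the sequence \eqref{eq:dR}, and, for Theorem \ref{thm:second} only, the description of $\Pigeo(V)$ in \cite{CDN20}. All three are also inputs to \cite{Su25}. We do not treat the extension group in the opposite direction, which is the subject of a remark there.

\subsubsection*{Notations and conventions}
The field $E$ contains all conjugates of $L$ and, as in \cite{Su25}, is taken as large as necessary. Once $\sigma$ is fixed we regard $L$ as a subfield of $E$. Put $\frg=\frg_\sigma=\mathfrak{gl}_2(L)\otimes_{L,\sigma}E$, so that $U(\frg)\subset\cD$, and consider the elements
\[
u=\smat0100,\qquad t=\smat1000
\]
of $\frg$. The groups $\Hom_\cD$ and $\Ext^1_\cD$ are taken in the category of all left $\cD$-modules, with no topology. We use two standard facts.
\begin{enumerate}
\item[(D1)] Multiplication in $\cD$ is separately continuous, and the Dirac distributions $\delta_g$ span a dense subspace \cite[\S\S2--3]{ST02}. Hence a continuous $G$-equivariant map between separately continuous Hausdorff $\cD$-modules is $\cD$-linear.
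\item[(D2)] Strong duality is a fully faithful contravariant functor from admissible locally analytic representations to $\cD$-modules \cite[Theorem 6.3]{ST03}. The tensor product of an admissible smooth representation and a finite-dimensional algebraic one is admissible \cite[\S6.3]{Eme17}.
\end{enumerate}

\section{A nilpotent operator on Drinfeld towers of dimension $1$}
We first write the modules in terms of the coordinate $z$. We then compute the extension groups, and finally compare the extensions with one another.

\subsection{Coverings of the Drinfeld half-plane}
Write $\pi=\LL(M)$ and $\tau=\JL(M)$. Both are absolutely irreducible, and $\tau$ does not factor through the reduced norm. Let $\varpi$ be a uniformizer of $L$. An unramified twist of $M$ twists all the $G$-modules above by one character of the determinant, and does not affect our assertions. We therefore make the usual normalization that $\varpi$ acts trivially on $\tau$ (see \cite[\S5.1]{CDN20}). Choose $n\ge1$ such that $\tau$ factors through the finite group $\Gamma=D_L^\times/\varpi^{\mathbb Z}(1+\varpi^n\cO_{D_L})$.

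Let $\Omega=\mathbb P^1_E\setminus\mathbb P^1(L)$, with coordinate $z$. It is a Stein space on which $G$ acts by homographies. Let $X$ be the base change to $E$ of the canonical $L$-model of $\cM_n/\varpi^{\mathbb Z}$. It has commuting actions of $G$ and $\Gamma$, and the period map $q:X\to\Omega$ is a $G$-equivariant finite \'etale Galois covering with group $\Gamma$. Put
\[
F=\Hom_\Gamma(\tau,\cO(X)),\qquad \partial=\frac{\dd}{\dd z}:F\to F.
\]
Since $q$ is \'etale, $\dd z$ trivializes $\Omega^1_X$. Thus $\cO_\sigma[M]=F$, $\Omega^1_\sigma[M]=F\,\dd z$ and $\dd f=(\partial f)\,\dd z$. We quote the following results.
\begin{enumerate}
\item[(G1)] The group $G$ acts transitively on the geometric connected components of $X$, and $D_L^\times$ acts on them through the reduced norm. See \cite[\S0.1]{CDN20}, where this is deduced from \cite{Str08}.
\item[(G2)] The quotient $H=F\,\dd z/\dd F$ is isomorphic to $M_{\dR,\sigma}\otimes_E\pi'$ as a Fr\'echet space with $G$-action. This is \cite[Th\'eor\`emes 0.4 and 0.8]{CDN20}, after taking Galois invariants and $\sigma$-components, and it is the isomorphism used in \eqref{eq:dR}.
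\end{enumerate}
By (G1), $\tau$ does not occur in the space of locally constant functions on $X$. Hence \emph{$\partial$ is injective on $F$}.

The natural action of $g=\smat abcd$ on functions is $(gf)(x)=f(g^{-1}x)$, so $gz=(dz-b)/(a-cz)$. For $(r,s)\in\mathbb Z^2$, let $F^{(r,s)}$ be the space $F$ with the twisted action
\begin{equation}\label{eq:action}
g*f=\det(g)^s\,(a-cz)^{r-s}\,gf.
\end{equation}
This is the $\tau$-multiplicity space in the sections of the homogeneous line bundle $\omega^{(r,s)}$ on $\mathbb P^1$, pulled back to $X$. For example, $F^{(0,0)}=\cO_\sigma[M]$ and $F^{(-1,1)}=\Omega^1_\sigma[M]$. A small open subgroup of $G$ acts analytically on the sections over any given affinoid, and this makes $F^{(r,s)}$ a separately continuous $\cD$-module in the usual way (cf.\ \cite[\S3]{DLB17}). Differentiating \eqref{eq:action}, and using that derivations lift uniquely along $q$, we get
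\begin{equation}\label{eq:lie}
u=-\partial,\qquad t=r-z\partial\qquad\text{on }F^{(r,s)}.
\end{equation}

\subsection{The dual BGG complex}
Fix $k\ge0$, let $S_k=\Sym^kE^2$, and put
\[
A_k=F^{(k,0)},\qquad B_k=F^{(-1,k+1)},\qquad N_k=S_k\otimes_E\pi'.
\]
These are the modules $M_{c,k}$, $\widetilde M_k$ and $M_{\mathrm{alg},k}$ of \cite{Su25}. The other regular algebraic weights are obtained by twisting with a power of $\det$. Since $\frg$ kills $\pi'$, we have $u^{k+1}N_k=0$, and $t$ is diagonalizable on $N_k$ with eigenvalues $0,\dots,k$.

For $k=0$ the next proposition is just \eqref{eq:dR}. In general it follows from Bol's classical identity \cite{Bol49} and integration by parts.

\begin{proposition}\label{prop:BGG}
There is an exact sequence of $\cD$-modules
\begin{equation}\label{eq:BGG}
0\to A_k\xrightarrow{\ \partial^{k+1}\ }B_k\xrightarrow{\ \mu\ }M_{\dR,\sigma}\otimes_EN_k\to0.
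\end{equation}
\end{proposition}
\begin{proof}
Fix $g\in G$ and let $j=a-cz$. The operator identity $(j^2\partial)^{k+1}=j^{k+2}\partial^{k+1}j^k$ is trivial for $k=0$, and follows by induction from Leibniz's rule:
\[
j^2\partial\, j^{k+1}\partial^kj^{k-1}=j^{k+2}\bigl(j\partial-(k+1)c\bigr)\partial^kj^{k-1}=j^{k+2}\partial^{k+1}j^k.
\]
The chain rule gives $\det(g)\,g\circ\partial=j^2\partial\circ g$. Therefore
\[
\det(g)^{k+1}j^{-k-2}\,g(\partial^{k+1}f)=j^{-k-2}(j^2\partial)^{k+1}(gf)=\partial^{k+1}(j^k\,gf),
\]
so the injection $\partial^{k+1}:A_k\to B_k$ is $G$-equivariant.

Let $R$ be the space of polynomials in $z$ of degree at most $k$, with the action \eqref{eq:action} for $(r,s)=(0,-k)$. Then $R\cong S_k\otimes\det^{-k}\cong S_k^*$, and multiplication $R\otimes B_k\to B_0$ is equivariant. Writing $[f]$ for the class of $f\,\dd z$ in $H$, we obtain an equivariant map
\[
\mu:B_k\to\Hom_E(R,H)\cong M_{\dR,\sigma}\otimes_EN_k,\qquad\mu(f)(h)=[hf].
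\]
Since $[h\,\partial f]=-[(\partial h)f]$, the map $\mu(\partial^if)$ vanishes on polynomials of degree less than $i$, and for $i\le k$ its value at $z^i$ is $(-1)^i\,i!\,[f]$. So $\mu$ kills $\partial^{k+1}F$. Filter $F/\partial^{k+1}F$ by the images of the $\partial^iF$, and filter $\Hom_E(R,H)$ by vanishing in degrees less than $i$. On the $i$th graded pieces, $0\le i\le k$, the map $\mu$ induces the bijection
\[
\partial^iF/\partial^{i+1}F\to H,\qquad\partial^if\mapsto(-1)^i\,i!\,[f].
\]
Hence \eqref{eq:BGG} is exact. Its maps are continuous, so they are $\cD$-linear by (D1).
\end{proof}

We regard $A_k$ as a submodule of $B_k$ through $\partial^{k+1}$. By \eqref{eq:lie},
\begin{equation}\label{eq:key}
u\text{ is injective on }B_k,\qquad\text{and}\qquad A_k=u^{k+1}B_k.
\end{equation}
For a line $\ell\subset M_{\dR,\sigma}$ put $W_{k,\ell}=\mu^{-1}(\ell\otimes N_k)$. Thus $W_{0,\ell}=W_{M,\ell}$.

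\subsection{Computation of $\Ext^1_\cD(N_k,A_k)$}
We need a standard commutation rule in $\cD$ (compare \cite[\S3]{OS15}).

\begin{lemma}\label{lem:sub}
Let $I\subset U(\frg)$ be an $\Ad(G)$-stable subspace and let $P$ be a $\cD$-module. Then $P[I]=\{v\in P:Iv=0\}$ is a $\cD$-submodule of $P$.
\end{lemma}
\begin{proof}
It suffices to show that $I\cD\subset\cD I$. For $x\in I$, write $\Ad(g^{-1})x=\sum_i\alpha_i(g)x_i$, a finite sum with $x_i\in I$ and algebraic functions $\alpha_i$ on $G$. For $\lambda\in\cD$, let $\alpha_i\lambda$ be the distribution $\phi\mapsto\lambda(\alpha_i\phi)$. Then
\[
x\lambda=\sum_i(\alpha_i\lambda)\,x_i.
\]
Indeed, this holds for $\lambda=\delta_g$ and both sides are continuous in $\lambda$, so it holds for all $\lambda$ by (D1).
\end{proof}

The next theorem is the heart of the paper. Its proof uses nothing about $A_k$ and $B_k$ except \eqref{eq:key}.

\begin{theorem}\label{thm:key}
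Let $N$ be any $\cD$-module with $u^{k+1}N=0$. Then the connecting map
\[
\Hom_\cD(N,B_k/A_k)\to\Ext^1_\cD(N,A_k)
\]
is an isomorphism.
\end{theorem}
\begin{proof}
Write $A=A_k$, $B=B_k$ and $m=k+1$. In the exact sequence
\[
\Hom_\cD(N,B)\to\Hom_\cD(N,B/A)\to\Ext^1_\cD(N,A)\to\Ext^1_\cD(N,B),
\]
the first term vanishes because $u$ is injective on $B$. We show that the last map is zero. Let $0\to A\to W\to N\to0$ be an extension and let $0\to B\to P\to N\to0$ be its pushout, so that $P=B+W$. Put $K=\ker(u^m:P\to P)$.

\emph{$K$ is a complement to $B$.} We have $K\cap B=0$. If $w\in W$, then $u^mw\in A=u^mB$, so $w-b\in K$ for some $b\in B$. Thus $P=B\oplus K$ as $E[u]$-modules.

\emph{$K$ is stable under $\frg$.} As $u$ is injective on $P/K\cong B$, every vector killed by a power of $u$ lies in $K$. For $x\in\frg$ we have $(\ad u)^3x=0$, hence $u^{m+2}x\in U(\frg)u^m$. So $u^{m+2}$ kills $xK$, and $xK\subset K$.

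\emph{$K$ is stable under $\cD$.} Let $I$ be the annihilator of $N$ in $U(\frg)$. It is $\Ad(G)$-stable because $G$ acts on $N$. By the first two steps, $K\to N$ is an isomorphism of $\frg$-modules, so $K\subset P[I]$. Since $u^m\in I$, we get $K=P[I]$, and Lemma \ref{lem:sub} applies.

Hence the pushout splits.
\end{proof}

\begin{corollary}\label{cor:ext}
Pulling back \eqref{eq:BGG} along the maps $v\otimes-:N_k\to M_{\dR,\sigma}\otimes_EN_k$, for $v\in M_{\dR,\sigma}$, defines an isomorphism
\[
\varepsilon_k:M_{\dR,\sigma}\xrightarrow{\sim}\Ext^1_\cD(N_k,A_k).
\]
That is, $B_k$ is the universal extension of $N_k$ by $A_k$, and $\dim_E\Ext^1_\cD(N_k,A_k)=2$. For each line $\ell$, the line $\varepsilon_k(\ell)$ is spanned by the class of $W_{k,\ell}$. In particular every $W_{k,\ell}$ is non-split, and every non-split extension of $N_k$ by $A_k$ is isomorphic to one of them.
\end{corollary}
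\begin{proof}
An endomorphism of the representation $S_k^*\otimes\pi$ commutes with $\frg$, so it has the form $1\otimes\psi$ with $\psi\in\End_G(\pi)=E$. By (D2), $\End_\cD(N_k)=E$. Therefore $\Hom_\cD(N_k,B_k/A_k)=M_{\dR,\sigma}$, and $\varepsilon_k$ is the isomorphism of Theorem \ref{thm:key}. For $v\ne0$, the pullback along $v\otimes-$ is $W_{k,Ev}$ by definition.
\end{proof}

The case $k=0$ is Theorem \ref{thm:main}(i) and (ii).

\begin{remark}
The algebra $D(G,E)$ of locally $\Qp$-analytic distributions contains $\mathfrak{gl}_2(L)\otimes_{\Qp}E=\prod_\sigma\frg_\sigma$, and each factor is $\Ad(G)$-stable. The proofs above therefore apply word for word with $D(G,E)$ in place of $\cD$, and give the same extension group.
\end{remark}

\subsection{Isomorphisms between the extensions}
In the next two proofs we compute in $A_k=F^{(k,0)}$ itself, and $z$ denotes multiplication by $z$ on $F$. By \eqref{eq:lie} and Leibniz's rule,
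\begin{equation}\label{eq:uz}
u\circ z=t-k-1\qquad\text{on }A_k.
\end{equation}

\begin{lemma}\label{lem:noquot}
Every $\frg$-linear map $A_k\to N_k$ is zero. Moreover $\frg A_0=A_0$.
\end{lemma}
\begin{proof}
Let $Q$ be the image of such a map. The operator $t$ is diagonalizable on $Q$ with eigenvalues among $0,\dots,k$. So $Q=(t-k-1)Q\subset uQ$ by \eqref{eq:uz}, and then $Q\subset u^{k+1}Q=0$. For $f\in A_0$, \eqref{eq:uz} reads $f=tf-u(zf)$, which gives the second claim.
\end{proof}

\begin{proposition}\label{prop:end}
We have $\End_\cD(A_k)=E$.
\end{proposition}
\begin{proof}
Let $\phi\in\End_\cD(A_k)$. It commutes with $u$, and with $u\circ z$ by \eqref{eq:uz}. Since $u$ is injective, $\phi$ is $E[z]$-linear. By \eqref{eq:action}, it then commutes with the untwisted action of $G$ on $F$.

The space $F$ consists of the global sections of the vector bundle $\cF=\Hom_\Gamma(\tau,q_*\cO_X)$ on $\Omega$. We claim that $\phi$ comes from an endomorphism $\Phi$ of $\cF$. A classical point $y\in\Omega$ is cut out by an irreducible polynomial $h_y\in E[z]$. As $\Omega$ is Stein, the fibre of $\cF$ at $y$ is $F/h_yF$, so $\phi$ induces a linear endomorphism $\phi_y$ of this fibre. It also follows that $\Omega$ is covered by Zariski open sets on which $\cF$ has a basis $f_1,\dots,f_e$ consisting of global sections. On such a set, $f_i\mapsto\phi(f_i)$ defines an endomorphism of $\cF$ whose fibres are the $\phi_y$. These endomorphisms glue because $\Omega$ is reduced. The result $\Phi$ induces $\phi$ on $F$, as one checks on fibres. It is $G$-equivariant because $F$ generates $\cF$.

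By Galois descent $q^*\cF=\tau^*\otimes_E\cO_X$, so
\[
q^*\Phi\in\bigl(\End_E(\tau^*)\otimes_E\cO(X)^G\bigr)^\Gamma.
\]
A $G$-invariant function on $X$ is killed by $u=-\partial$. It is therefore locally constant, and constant by (G1). So $\cO(X)^G=E$, and $q^*\Phi\in\End_\Gamma(\tau^*)=E$. Hence $\phi$ is a scalar.
\end{proof}

\begin{corollary}\label{cor:rigid}
Let $W$ be a $\cD$-submodule of $B_k$ containing $A_k$. Every $\cD$-linear map $\psi:W\to B_k$ is a scalar multiple of the inclusion. In particular, if $W_{k,\ell}\cong W_{k,\ell'}$ as $\cD$-modules, then $\ell=\ell'$.
\end{corollary}
\begin{proof}
Since $B_k/A_k\cong N_k^{\oplus2}$, Lemma \ref{lem:noquot} gives $\psi(A_k)\subset A_k$. By Proposition \ref{prop:end}, $\psi$ acts on $A_k$ by a scalar $\gamma$. Then $\psi-\gamma$ factors through $W/A_k$, which is killed by $u^{k+1}$, so $\psi=\gamma$ by \eqref{eq:key}. If $\psi$ maps $W_{k,\ell}$ onto $W_{k,\ell'}$, we get $W_{k,\ell'}\subset W_{k,\ell}$, hence $\ell'=\ell$.
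\end{proof}

The case $W=A_k$ also shows that $\partial^{k+1}$ agrees up to a scalar with the embedding $A_k\to B_k$ that is defined in \cite{Su25} by translation.

\section{Applications to Galois representations}

\subsection{Hodge filtrations}
The Weil--Deligne representation of a Deligne--Fontaine module $M$ can be realized on the vector space $M_{\dR,\sigma}$, functorially in $M$ \cite[\S2.2]{Bre19}. This involves an auxiliary extension of $\sigma$ to a finite extension of $L$, which we fix once and for all. The twist $[-1]$ changes only the Frobenius, so we get an identification of vector spaces
\begin{equation}\label{eq:WD}
\WD(M[-1])=M[-1]_{\dR,\sigma}=M_{\dR,\sigma}.
\end{equation}
Suppose that $D_{\pst}(V)\cong M[-1]$. This isomorphism is unique up to $E^\times$ by Schur's lemma, and it induces $D_{\dR,\sigma}(V)\cong M_{\dR,\sigma}$. Read through \eqref{eq:WD}, the latter is the natural isomorphism $D_{\dR,\sigma}(V)\cong\WD(M[-1])$ of Theorem \ref{thm:main}(iii).

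\begin{theorem}\label{thm:hodge}
The composite
\[
\WD(M[-1])=M_{\dR,\sigma}\xrightarrow{\ \varepsilon_0\ }\Ext^1_\cD(\LL(M)',\cO_\sigma[M])
\]
has the properties stated in Theorem \ref{thm:main}(iii).
\end{theorem}
\begin{proof}
Its definition does not involve $V$. By Corollary \ref{cor:ext}, it is an isomorphism that sends every line $\ell$ to the line spanned by the class of $W_{M,\ell}$. Take $\ell=\cL_\sigma$.
\end{proof}

The same proof with $\varepsilon_k$ gives the statement in weight $k$.

\subsection{Multiplicity spaces in pro-\'etale cohomology}
We now let $\sigma$ vary. Put $Y(V)=\Hom_{\Gal(\bar L/L)}(V,H^1_{\proet}[M])$. By \cite[Proposition 2.10]{CDN20}, as a topological $G$-module, $Y(V)$ is the fibre product over $\LL(M)'$ of the modules $W_{M,\cL_\sigma}$. Equivalently, $\Pigeo(V)$ is the sum of their duals amalgamated over $\LL(M)$. In particular $Y(V)$ is a reflexive Fr\'echet space and a separately continuous $D(G,E)$-module, and there is an exact sequence
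\[
0\to\bigoplus_\sigma\cO_\sigma[M]\to Y(V)\to\LL(M)'\to0.
\]

\begin{corollary}\label{cor:galois}
Let $V$ and $V_1$ be $2$-dimensional de Rham representations of $\Gal(\bar L/L)$ over $E$, with parallel Hodge--Tate weights $0,1$ and absolutely irreducible Weil--Deligne representations. If $\Pigeo(V)\cong\Pigeo(V_1)$, then $D_{\pst}(V)\cong D_{\pst}(V_1)$ compatibly with the Hodge filtrations, and $V\cong V_1$.
\end{corollary}
\begin{proof}
The Lie algebra $\frg_\sigma$ kills $\LL(M)'$, and it kills $W_{M,\cL_{\sigma'}}$ for $\sigma'\ne\sigma$. Hence $\frg_\sigma Y(V)\subset\cO_\sigma[M]$, and equality holds by Lemma \ref{lem:noquot}. Therefore
\[
Y(V)\Big/\sum_{\sigma'}\frg_{\sigma'}Y(V)=\LL(M)',\qquad
Y(V)\Big/\sum_{\sigma'\ne\sigma}\frg_{\sigma'}Y(V)=W_{M,\cL_\sigma}.
\]
Let $M_1$ and $\cL_{1,\sigma}$ be the data attached to $V_1$. The given isomorphism dualizes to a $D(G,E)$-linear isomorphism $Y(V)\cong Y(V_1)$. The first formula and (D2) give $\LL(M)\cong\LL(M_1)$. By the local Langlands correspondence and the equivalence between Weil--Deligne representations and Deligne--Fontaine modules \cite[Proposition 4.1]{BS07}, we may identify $M_1$ with $M$. The second formula now gives $W_{M,\cL_\sigma}\cong W_{M,\cL_{1,\sigma}}$, so $\cL_\sigma=\cL_{1,\sigma}$ for every $\sigma$ by Corollary \ref{cor:rigid}. Thus the two filtered modules are isomorphic. Since $D_{\pst}$ is fully faithful as a functor from de Rham representations to filtered modules, $V\cong V_1$.
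\end{proof}

\begin{thebibliography}{CDN20}

\bibitem[Bol49]{Bol49}
G.~Bol, \emph{Invarianten linearer Differentialgleichungen}, Abh. Math. Sem. Univ. Hamburg \textbf{16} (1949).

\bibitem[Bre19]{Bre19}
C.~Breuil, \emph{$\mathrm{Ext}^1$ localement analytique et compatibilit\'e local-global}, Amer. J. Math. \textbf{141} (2019).

\bibitem[BS07]{BS07}
C.~Breuil and P.~Schneider, \emph{First steps towards $p$-adic Langlands functoriality}, J. Reine Angew. Math. \textbf{610} (2007).

\bibitem[CDN20]{CDN20}
P.~Colmez, G.~Dospinescu and W.~Nizio{\l}, \emph{Cohomologie $p$-adique de la tour de Drinfeld: le cas de la dimension $1$}, J. Amer. Math. Soc. \textbf{33} (2020); arXiv:1704.08928.

\bibitem[Col19]{Col19}
P.~Colmez, \emph{Correspondance de Langlands locale $p$-adique et changement de poids}, J. Eur. Math. Soc. \textbf{21} (2019).

\bibitem[Din22]{Din22}
Y.~Ding, \emph{Locally analytic $\mathrm{Ext}^1$ for $\mathrm{GL}_2(\mathbb Q_p)$ in de Rham non-trianguline case}, Represent. Theory \textbf{26} (2022); arXiv:2307.03893.

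\bibitem[DLB17]{DLB17}
G.~Dospinescu and A.-C.~Le Bras, \emph{Rev\^etements du demi-plan de Drinfeld et correspondance de Langlands $p$-adique}, Ann. of Math. \textbf{186} (2017); arXiv:1509.00606.

\bibitem[Eme17]{Eme17}
M.~Emerton, \emph{Locally analytic vectors in representations of locally $p$-adic analytic groups}, Mem. Amer. Math. Soc. \textbf{248} (2017).

\bibitem[Koh11]{Koh11}
J.~Kohlhaase, \emph{Lubin--Tate and Drinfeld bundles}, Tohoku Math. J. \textbf{63} (2011).

\bibitem[LSW26]{LSW26}
Z.~Li, B.~Su and Z.~Wu, \emph{Bernstein--Zelevinsky duality for equivariant vector bundles on Drinfeld spaces}, arXiv:2611.23831.

\bibitem[OS15]{OS15}
S.~Orlik and M.~Strauch, \emph{On Jordan--H\"older series of some locally analytic representations}, J. Amer. Math. Soc. \textbf{28} (2015); arXiv:1001.0323.

\bibitem[QS25]{QS25}
T.~Qiu and B.~Su, \emph{Locally analytic vectors in the completed cohomology of unitary Shimura curves}, arXiv:2505.10290.

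\bibitem[ST02]{ST02}
P.~Schneider and J.~Teitelbaum, \emph{Locally analytic distributions and $p$-adic representation theory, with applications to $\mathrm{GL}_2$}, J. Amer. Math. Soc. \textbf{15} (2002).

\bibitem[ST03]{ST03}
P.~Schneider and J.~Teitelbaum, \emph{Algebras of $p$-adic distributions and admissible representations}, Invent. Math. \textbf{153} (2003).

\bibitem[Str08]{Str08}
M.~Strauch, \emph{Geometrically connected components of Lubin--Tate deformation spaces with level structures}, Pure Appl. Math. Q. \textbf{4} (2008).

\bibitem[Su25]{Su25}
B.~Su, \emph{On the locally analytic $\mathrm{Ext}^1$-conjecture in the $\mathrm{GL}_2(L)$ case}, arXiv:2504.17683.

\bibitem[Tay24]{Tay24}
J.~Taylor, \emph{Equivariant vector bundles with connection on Drinfeld symmetric spaces}, arXiv:2406.14543.

\end{thebibliography}
\end{document}
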